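\documentclass[review]{elsarticle}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\\}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\Mb}{\overline{M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\begin{frontmatter}

\title{A combinatorial characterization of the Kapranov degrees that equal one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A configuration of $n$ distinct points on the projective line can be recovered, up to a M\"obius transformation, from a suitable choice of $n-3$ cross-ratios. Other choices leave several solutions. The number of solutions is called a `cross-ratio degree', and it is a special case of a `Kapranov degree', an intersection number of pulled-back $\psi$-classes on $\Mb_{0,n}$. Brakensiek, Eur, Larson and Li determined when a Kapranov degree is positive and asked when it equals one. We answer this question for all Kapranov degrees. The degree is one if and only if a Hall-type inequality holds and every set on which the inequality is tight has a distinguished point, which we call a `centre'. This condition can be tested in polynomial time. We also obtain a formula for the genus of the curve cut out by all but one of the constraints, and we show that a positive Kapranov degree is at least $2^\nu$, where $\nu$ is the number of tight sets without a centre.
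\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $X$ be a set of $n\geq 4$ labels, and consider configurations of distinct points $z_a$ ($a \in X$) on the complex projective line, up to M\"obius transformations. If three of the points are fixed, then each of the others is determined by its cross-ratio with those three. So $n-3$ cross-ratios can determine the configuration. An arbitrary collection of $n-3$ independent cross-ratios, however, only determines it up to a finite number of possibilities. For instance, general values of the cross-ratios on $1234$, $1256$ and $3456$ are attained by two configurations of six points. This number is the {\em cross-ratio degree} of the collection \cite{Sil22}. Cross-ratio degrees also count realizations of rigid graphs on the sphere \cite{GGS20} and, with multiplicities, edge-weighted trees that display prescribed weighted quartets \cite{Gol21,Tyo17}.

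Brakensiek, Eur, Larson and Li \cite{BELL} placed these numbers in the larger family of {\em Kapranov degrees}, which also contains the genus zero intersection numbers of $\psi$-classes. They proved that a Kapranov degree is positive precisely if a Hall-type inequality holds (for cross-ratios this is due to Jord\'an and Kaszanitzky \cite{JK15}). The first open problem in their paper asks when a Kapranov degree equals one, and they note that they have no conjecture even for cross-ratios. For cross-ratios, the problem is to say which collections form birational coordinates on the moduli space $M_{0,n}$.

Several sufficient conditions are known. Castravet and Tevelev \cite[Theorem 3.2]{CT13} showed that a positive degree equals one when all of the constraints are rooted at a common point. Silversmith \cite{Sil24} observed that cross-ratio degrees multiply when two collections are glued along three points. He also computed the degrees that come from triangulations of a polygon, among which the cases of degree one go back to Brown \cite{Bro09}. In addition, there are recursions that compute any given degree \cite{BELL,GGS20,Gol21}, and upper bounds in terms of matchings \cite{BELL,FNS26,Sil22}. To our knowledge, neither a characterization of degree one nor a polynomial-time test has been given.

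Our approach has parallels with two ideas from the work of Gr\"unewald, Huber, Moulton and Steel \cite{GHMS} on when a tree is determined by the distances in a `triplet cover'. The first is that the length of a pendant edge can be read from one well-chosen triple of leaves, and that equalities involving these lengths locate the cherries of the tree \cite[Section 2]{GHMS}. The second, which we adapt, is to organize a Hall-type family by the `patchwork' of its tight subfamilies \cite{BD01,DS09}, and to pass uniqueness up through this patchwork \cite[Section 5]{GHMS} (see \cite{BDS99} for an earlier argument of this kind for quartets). In our setting, dropping one constraint leaves a curve in the moduli space, and the intersections of this curve with the boundary give weights to the splits of $X$. The resulting distance on $X$ is that of a star tree. We compute each of its pendant lengths inside a constraint selected by Hall's theorem, and the total gives the genus of the curve. In degree one the genus is zero, and this leaves very few splits that can have positive weight.

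There are three main results. Theorem~\ref{main} characterizes the Kapranov degrees that equal one. Theorem~\ref{genus} is the genus formula on which the proof rests. Theorem~\ref{product} factors every positive Kapranov degree over its `prime' tight sets and identifies the factors that equal one. We first fix our terminology.

\subsection{Definitions}

We work over ${\mathbb C}$. For $S \subseteq X$ with $|S| \geq 3$, let $\Mb_S$ be the moduli space of stable rational curves with marked points labelled by $S$. It is a smooth projective variety of dimension $|S|-3$. Let $f_S:\Mb_X \to \Mb_S$ be the forgetful map.

\begin{itemize}

\item For $r \in S$, we let $\psi_{S,r}$ denote the pullback under $f_S$ of the cotangent class at the point $r$, and we write $\psi_r=\psi_{X,r}$. If $|S|=4$ then $\psi_{S,r}$ does not depend on $r$, and we also denote it by $\psi_S$.

\item A {\em constraint} is a pair $(S,r)$ with $r \in S \subseteq X$ and $|S| \geq 4$. We call $r$ its {\em root}. A {\em system} on $X$ is a family $\U=((S_j,r_j))_{j \in J}$ of $|J|=n-3$ constraints, with repetitions allowed. We put $H_j=\psi_{S_j,r_j}$.

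\item The {\em (Kapranov) degree} of $\U$ is
$$\deg(\U)=\int_{\Mb_X}\prod_{j \in J}H_j.$$
In concrete terms, $(S,r)$ imposes a general equation $\sum_{a \in S-r}c_az_a=0$ with $\sum c_a=0$, in a coordinate for which $z_r=\infty$. The degree is the number of configurations that satisfy all $n-3$ equations. When $|S|=4$ the equation prescribes a cross-ratio.

\item A family of sets $(S_j)$ is of {\em Hall-type} if $|\bigcup_{j \in I}S_j| \geq |I|+3$ for every non-empty set $I$ of indices. (This is the `Cerberus condition' of \cite{BELL}.) For $A \subseteq X$, let $J(A)=\{j \in J: S_j \subseteq A\}$. Thus $\U$ is of Hall-type precisely if $|J(A)| \leq |A|-3$ whenever $|A| \geq 3$.\\

\noindent Suppose now that $\U$ is of Hall-type.

\item A set $A \subseteq X$ is {\em tight} if $|A| \geq 4$ and $|J(A)|=|A|-3$. In that case the constraints indexed by $J(A)$ form a system $\U|_A$ on $A$. Note that $X$ is tight.

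\item A {\em centre} of a tight set $A$ is a point $r \in A$ such that, for each $j \in J(A)$, either $r_j=r$ or $S_j \cup \{r\}$ is contained in a tight proper subset of $A$.

\end{itemize}

\section{Centres of tight sets decide whether the degree is one}

The question raised in \cite[Section 1]{BELL} asks for which systems $\U$ we have $\deg(\U)=1$. The answer is as follows.

\begin{theorem}
\label{main}
Suppose that $\U$ is a system on $X$. Then $\deg(\U)=1$ if and only if $\U$ is of Hall-type and every tight set has a centre.
\end{theorem}

{\em Remarks:} For the cross-ratios $1234$, $1256$, $3456$, the tight sets are these three sets and $X$. The three sets have no common point, so $X$ has no centre. By contrast, consider the seven cross-ratios
$$0127,\quad 0378,\quad 1379,\quad 2789,\quad 0145,\quad 0246,\quad 0356$$
on $X=\{0,1,\dots,9\}$. The tight sets of size greater than four are $\{0,1,2,3,7,8,9\}$, with centre $7$, and $X$, with centre $0$. So the degree is one, although the seven sets have no common point and the system is not obtained by gluing two smaller ones along three points.

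We will deduce Theorem~\ref{main} from the stronger Theorem~\ref{product}. In the rest of this section we describe the structure of the tight sets, and show that the condition in Theorem~\ref{main} can be checked efficiently. The first lemma is the usual patchwork property ({\em cf.} \cite[Lemma 1.2]{DS09} and \cite[Proposition 5.2]{GHMS}).

\begin{lemma}
\label{patch}
Suppose that $\U$ is of Hall-type and that $A$ and $B$ are tight.
\begin{itemize}
\item[{\rm (i)}] $A=\bigcup_{j \in J(A)}S_j$.
\item[{\rm (ii)}] If $|A \cap B| \geq 3$, then $A \cup B$ is tight, $J(A \cup B)=J(A) \cup J(B)$, and $A \cap B$ is tight or has size three.
\end{itemize}
\end{lemma}

\pf
The union in Part (i) has at least $|J(A)|+3=|A|$ elements. For Part (ii), we have
$$|A \cup B|-3 \geq |J(A \cup B)| \geq |J(A)|+|J(B)|-|J(A \cap B)| \geq |A \cup B|-3,$$
where the last step uses $|J(A \cap B)| \leq |A \cap B|-3$. So equality holds throughout.
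\epf

We call a tight set $A$ {\em composite} if $A=A_1 \cup A_2$ for two tight proper subsets with $|A_1 \cap A_2| \geq 3$, and {\em prime} otherwise. The {\em blocks} of a prime set $A$ are its maximal tight proper subsets. A constraint $j \in J(A)$ is {\em free} (in $A$) if no block contains $S_j$.

\begin{lemma}
\label{centre}
Suppose that $\U$ is of Hall-type and that $A$ is tight.
\begin{itemize}
\item[{\rm (i)}] If $A$ is composite, then $A$ has a centre.
\item[{\rm (ii)}] If $A$ is prime, then distinct blocks of $A$ share at most two points.
\item[{\rm (iii)}] If $A$ is prime, then $r \in A$ is a centre of $A$ if and only if $r$ lies in every block and is the root of every free constraint.
\end{itemize}
\end{lemma}

\pf
For Part (i), Lemma~\ref{patch}(ii) shows that every point of $A_1 \cap A_2$ is a centre. For Part (ii), two blocks sharing three points would have a tight union. By maximality this union would be $A$, and $A$ would be composite.

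The `if' direction of Part (iii) is immediate. Conversely, a centre $r$ is by definition the root of every free constraint. Given a block $B$, take $j \in J(B)$. Either $r=r_j \in B$, or $S_j \cup \{r\}$ lies in some block, which must be $B$ by Part (ii).
\epf

A system can have exponentially many tight sets, but only a few of them need to be examined. The proof of the next result is independent of Theorem~\ref{main}.

\begin{proposition}
\label{algorithm}
One can decide in polynomial time whether a system is of Hall-type and, if it is, list all of its tight sets that have no centre.
\end{proposition}

\pf
The function $\rho(A)=|A|-|J(A)|$ is submodular, so it can be minimized in polynomial time over the sets lying between two given sets \cite{GLS81}. (Submodularity is used in this way for related Hall-type inequalities in \cite{HMS}.) The system is of Hall-type precisely if, for each $j$, we have $\rho(A) \geq 3$ for all $A \supseteq S_j$. Suppose that this holds.

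By Lemma~\ref{patch}(ii), each $Y \subseteq X$ with $|Y| \geq 4$ lies in a smallest tight set $\cl(Y)$. A point $x \notin Y$ lies outside $\cl(Y)$ precisely if the minimum of $\rho(A)$ over $Y \subseteq A \subseteq X-x$ is $3$. Hence $\cl(Y)$ can be computed in polynomial time. A point $r$ of a tight set $A$ is a centre if and only if each $j \in J(A)$ satisfies $r_j=r$ or $\cl(S_j \cup \{r\}) \neq A$, so we can also test whether $A$ has a centre.

By Lemma~\ref{centre}(i), it remains to show that every prime set $A$ is one of the sets $\cl(S_i \cup S_j)$ with $i,j \in J$. If $A$ has a free constraint $j$, then $A=\cl(S_j)$. Otherwise $A$ has at least two blocks by Lemma~\ref{patch}(i), and we take $S_i$ and $S_j$ in different blocks. No block contains both sets, by Lemma~\ref{centre}(ii), and so $A=\cl(S_i \cup S_j)$.
\epf

\section{Properties of the curves defined by a system}

In this section we attach a weighted set of splits to each constraint of a system, and find out what degree one implies about these splits.

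\subsection{Preliminaries}

A {\em split} $\sigma=P|Q$ is a partition of $X$ into two {\em sides}, each of size at least two. It corresponds to a boundary divisor $D_\sigma \cong \Mb_{P \cup \{*\}} \times \Mb_{Q \cup \{*\}}$ of $\Mb_X$. For disjoint sets $Y$ and $Y'$, let $D(Y|Y')$ be the sum of the $D_\sigma$ for which $Y$ lies in one side of $\sigma$ and $Y'$ lies in the other. All identities between classes are taken in the cohomology ring.

We use the following standard facts \cite{Kap93,Kee92,Pan97} (see also \cite[Section 3]{BELL}). Each class $\psi_{S,r}$ is base-point-free, and $\psi_{S,r}^{|S|-3}=f_S^*[{\rm pt}]$. For distinct $a,b,c,d \in X$ and any constraint $(S,r)$,
\begin{equation}
\label{standard}
\psi_a=D(a|bc), \qquad \psi_{\{a,b,c,d\}}=D(ab|cd), \qquad \psi_r-\psi_{S,r}=D(r|S-r).
\end{equation}
The canonical class of $\Mb_X$ is
\begin{equation}
\label{canonical}
K=\sum_{a \in X}\psi_a-2\sum_\sigma D_\sigma.
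\end{equation}
Since $D(a|b)=D(a|bc)+D(b|ac)$, the first identity in (\ref{standard}) gives
\begin{equation}
\label{pair}
\psi_a+\psi_b=D(a|b).
\end{equation}

Given a split, we say that a constraint $(S,r)$ {\em belongs to} the side containing $r$, unless $r$ is the only point of $S$ on that side, in which case it belongs to the other side. For a side $P$, let $S^P \subseteq P \cup \{*\}$ and $r^P$ be the images of $S$ and $r$ when the other side is collapsed to the single point $*$. The next lemma records Theorem A and Lemma 3.2 of \cite{BELL}.

\begin{lemma}
\label{bell}
\mbox{}
\begin{itemize}
\item[{\rm (i)}] A system has positive degree if it is of Hall-type, and degree zero otherwise.
\item[{\rm (ii)}] If $(S,r)$ belongs to the side $P$ of $\sigma$, then the restriction of $\psi_{S,r}$ to $D_\sigma$ is the pullback of the class $\psi_{S^P,r^P}$ on $\Mb_{P \cup \{*\}}$. (This class is zero if $|S^P|=3$.)
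\end{itemize}
\end{lemma}

\subsection{Split weights and pendant lengths}

Let $\U$ be a system and let $i \in J$. We define the curve class $C_i$ and the {\em weight} of a split $\sigma$ by
$$C_i=\prod_{j \in J-i}H_j, \qquad w_i(\sigma)=D_\sigma \cdot C_i.$$
Because the $H_j$ are base-point-free, the numbers $w_i(\sigma)$ and $H_j \cdot C_i$ are non-negative.

\begin{lemma}
\label{support}
We have $w_i(\sigma)>0$ if and only if, for each side $P$ of $\sigma$, exactly $|P|-2$ of the constraints $j \in J-i$ belong to $P$, and their sets $S_j^P$ form a family of Hall-type. In that case $|S_j \cap P| \geq 3$ for each of these constraints.
\end{lemma}

\pf
By Lemma~\ref{bell}(ii), $w_i(\sigma)$ is a product of two integrals, one for each side. The space $\Mb_{P \cup \{*\}}$ has dimension $|P|-2$, so the first statement follows from Lemma~\ref{bell}(i). The second holds because every set in a family of Hall-type has at least four elements.
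\epf

Let $d_i(a,b)$ be the total weight of the splits that separate $a$ from $b$, and let $\lambda_i(a)=\psi_a \cdot C_i$. By (\ref{pair}),
\begin{equation}
\label{star}
d_i(a,b)=\lambda_i(a)+\lambda_i(b) \quad \mbox{ for all distinct } a,b \in X.
\end{equation}
So $d_i$ is the distance on a star tree with pendant lengths $\lambda_i(a)$. As in \cite[Proposition 2.2]{GHMS}, a pendant length can be read from a triple:
$$\lambda_i(a)=\tfrac12\big(d_i(a,b)+d_i(a,c)-d_i(b,c)\big).$$
Here any triple containing $a$ will do, and we will evaluate $\lambda_i(a)$ inside a constraint that contains $a$. The following identity does this at the level of divisor classes.

\begin{lemma}
\label{pendant}
Suppose that $(S,r)$ is a constraint and $a \in S$. Let $E$ be the sum of the $D_\sigma$ for which $(S,r)$ belongs to the side of $\sigma$ that does not contain $a$. Then
$$\psi_a+\psi_{S,r}=\begin{cases} E & \mbox{if } a \neq r,\\ E+2\psi_{S,r} & \mbox{if } a=r.\end{cases}$$
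\end{lemma}

\pf
If $a=r$ then $E=D(r|S-r)=\psi_r-\psi_{S,r}$. Suppose that $a \neq r$. When $a$ and $r$ lie on the same side of a split, the constraint belongs to that side. When they are separated, it belongs to the side of $r$ unless the split separates $r$ from all of $S-r$. Hence, by (\ref{standard}) and (\ref{pair}),
$$E=D(a|r)-D(r|S-r)=(\psi_a+\psi_r)-(\psi_r-\psi_{S,r})=\psi_a+\psi_{S,r}.$$
\epf

\subsection{Matchings and the genus}

An {\em $i$-matching} is a pair $(Z,m)$, where $Z$ is a $4$-element subset of $X$ and $m:J-i \to X-Z$ is a bijection with $m(j) \in S_j$ for all $j$. Given such a pair, choose for each split $\sigma$ a side $P_\sigma$ with $|P_\sigma \cap Z| \leq 2$. Let $e(\sigma)$ be the number of constraints $j \in J-i$ that belong to $P_\sigma$ and have $m(j) \notin P_\sigma$.

We define $g_i$ by
$$2g_i-2=\Big(K+\sum_{j \in J-i}H_j\Big) \cdot C_i.$$
By adjunction, if $C_i \neq 0$ then $g_i$ is the arithmetic genus of the curve cut out by general divisors in the classes $H_j$, $j \neq i$. Our second main theorem expresses this genus by a sum of non-negative terms. Its proof uses the matching to rewrite the canonical class in terms of boundary divisors; other combinatorial boundary expressions, for the log-canonical class, are studied in \cite{CG26}.

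\begin{theorem}
\label{genus}
Suppose that $\U$ is a system, $i \in J$, and $(Z,m)$ is an $i$-matching. Then, for any choice of the sides $P_\sigma$ as above,
$$g_i-1+\psi_Z \cdot C_i=\sum_\sigma e(\sigma)w_i(\sigma)+\sum_{j:\,m(j)=r_j}H_j \cdot C_i.$$
\end{theorem}

\pf
By (\ref{standard}), we have $\psi_a=\psi_Z+D(a|Z-a)$ for $a \in Z$, and the sum of the $D_\sigma$ with $|P_\sigma \cap Z|=2$ is $3\psi_Z$. Therefore
$$\sum_{a \in Z}\psi_a+2\psi_Z=\sum_\sigma|P_\sigma \cap Z|\,D_\sigma.$$
Let $e'(\sigma)$ be the number of constraints $j \in J-i$ that do not belong to $P_\sigma$ and have $m(j) \in P_\sigma$. Applying Lemma~\ref{pendant} to each $j \in J-i$, with $a=m(j)$, gives
$$\sum_{a \in X-Z}\psi_a+\sum_{j \in J-i}H_j=\sum_\sigma\big(e(\sigma)+e'(\sigma)\big)D_\sigma+2\sum_{j:\,m(j)=r_j}H_j.$$
Adding these two identities and using (\ref{canonical}), we obtain
\begin{equation}
\label{total}
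K+\sum_{j \in J-i}H_j+2\psi_Z=\sum_\sigma c(\sigma)D_\sigma+2\sum_{j:\,m(j)=r_j}H_j,
\end{equation}
where $c(\sigma)=|P_\sigma \cap Z|+e(\sigma)+e'(\sigma)-2$.

Suppose that $w_i(\sigma)>0$. By Lemma~\ref{support}, exactly $|P_\sigma|-2$ constraints of $J-i$ belong to $P_\sigma$. Counting the points of $P_\sigma-Z$ by their preimages under $m$ gives
$$|P_\sigma|-|P_\sigma \cap Z|=\big(|P_\sigma|-2-e(\sigma)\big)+e'(\sigma),$$
and so $c(\sigma)=2e(\sigma)$. The theorem follows on intersecting (\ref{total}) with $C_i$ and dividing by two.
\epf

To make use of this formula, we need matchings that take a prescribed value.

\begin{lemma}
\label{match}
Suppose that $\U$ is of Hall-type, that $i,j \in J$ are distinct, and that $v \in S_j-r_i$. If $X$ is the only tight set containing $S_i \cup \{v\}$, then there is an $i$-matching $(Z,m)$ with $r_i \in Z \subseteq S_i$ and $m(j)=v$.
\end{lemma}

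\pf
Consider the bipartite graph on $J'=J-\{i,j\}$ and $X-\{r_i,v\}$ in which $k$ is adjacent to $a$ when $a \in S_k$. Since $\U$ is of Hall-type and only two points have been removed, Hall's theorem provides a matching that covers $J'$.

Let $X'=X-(S_i \cup \{v\})$, and let $W \subseteq X'$ be non-empty. The set $X-W$ is not tight, so $|J(X-W)| \leq n-|W|-4$. Thus at least $|W|+1$ of the sets $S_k$ meet $W$. As $S_i$ is not one of them, $W$ has at least $|W|$ neighbours in $J'$. So there is also a matching that covers $X'$.

By the Mendelsohn--Dulmage theorem \cite{MD58}, a single matching covers both $J'$ and $X'$. Extend it by $m(j)=v$. Exactly four points of $X$ are left unmatched; they lie in $S_i$ and include $r_i$.
\epf

\subsection{Systems of degree one}

\begin{lemma}
\label{rational}
If $n \geq 5$ and $\deg(\U)=1$, then $g_i=0$ for all $i \in J$.
\end{lemma}

\pf
Let $\Lambda$ be the product of the linear systems $|H_j|$, $j \in J-i$. Let $V \subseteq \Mb_X \times \Lambda$ consist of the pairs in which the point lies on all of the divisors. As the linear systems are base-point-free, $V$ is a bundle over $\Mb_X$ whose fibres are products of projective spaces, and so $V$ is irreducible. By Bertini's theorem a general fibre of $V \to \Lambda$ is a smooth curve of class $C_i$, and it is non-empty because $H_i \cdot C_i=1$.

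The generic fibre is irreducible over the function field of $\Lambda$. Its geometric components are therefore conjugate under the Galois group, and so $H_i$ has the same degree on each of them. These degrees sum to one, so there is only one component. Thus a general fibre is a smooth irreducible curve carrying a base-point-free divisor of degree one. Such a curve is isomorphic to $\PP^1$.
\epf

\begin{proposition}
\label{key}
Suppose that $\deg(\U)=1$, that $i,j \in J$ are distinct, and that $v \in S_j-r_i$. Suppose also that $X$ is the only tight set containing $S_i \cup \{v\}$.
\begin{itemize}
\item[{\rm (i)}] If $v=r_j$, then $H_j \cdot C_i=0$.
\item[{\rm (ii)}] If $w_i(P|Q)>0$, $|P \cap S_i| \leq 2$, and the constraint $j$ belongs to $P$, then $v \in P$.
\end{itemize}
\end{proposition}

\pf
Take $(Z,m)$ as in Lemma~\ref{match}. By (\ref{standard}), the class
$$H_i-\psi_Z=D(r_i|Z-r_i)-D(r_i|S_i-r_i)$$
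is a sum of boundary divisors, so $\psi_Z \cdot C_i \leq H_i \cdot C_i=1$. In view of Lemma~\ref{rational}, the left-hand side of the formula in Theorem~\ref{genus} is at most zero. Hence every term on the right-hand side vanishes. This gives Part (i). In Part (ii) we have $|P \cap Z| \leq 2$, so we may take $P_\sigma=P$ for $\sigma=P|Q$. Then $e(\sigma)=0$, and so $v=m(j) \in P$.
\epf

\section{Prime tight sets}

Suppose that $\U$ is of Hall-type. If $B$ is tight, then the product of the classes $H_j$ with $j \in J(B)$ is pulled back from the top cohomology of $\Mb_B$. Hence, for any $r \in B$,
\begin{equation}
\label{replace}
\prod_{j \in J(B)}H_j=\deg(\U|_B)\,f_B^*[{\rm pt}]=\deg(\U|_B)\,\psi_{B,r}^{|B|-3}.
\end{equation}

Let $A$ be a prime tight set, and choose a point $r_B$ in each block $B$ of $A$. By Lemma~\ref{centre}(ii), the sets $J(B)$ are pairwise disjoint. The {\em quotient} $\U_A$ is the system on $A$ that consists of the free constraints of $A$ and, for each block $B$, of $|B|-3$ copies of $(B,r_B)$. We put $q(A)=\deg(\U_A)$. By (\ref{replace}), this number does not depend on the points $r_B$, and
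\begin{equation}
\label{primefactor}
\deg(\U|_A)=q(A)\prod_{B \text{ a block of } A}\deg(\U|_B).
\end{equation}

\begin{lemma}
\label{quotient}
The quotient $\U_A$ is of Hall-type, and its tight sets are $A$ and the blocks of $A$.
\end{lemma}

\pf
By Lemma~\ref{bell}(i) and (\ref{primefactor}) we have $q(A)>0$, so $\U_A$ is of Hall-type. The set $A$ and its blocks are clearly tight for $\U_A$. Let $T \neq A$ be tight for $\U_A$. Then $T$ contains at least as many constraints of $\U$ as of $\U_A$, so $T$ is tight for $\U$ and lies in some block $B$. A constraint of $\U_A$ contained in $T$ must then be a copy of $(B,r_B)$, and so $T=B$.
\epf

The next result is the main step towards Theorem~\ref{main}.

\begin{theorem}
\label{prime}
Suppose that $\U$ is of Hall-type and that $A$ is a prime tight set. Then $q(A)=1$ if and only if $A$ has a centre.
\end{theorem}

\pf
By Lemma~\ref{quotient}, $A$ is prime for $\U_A$, with the same blocks and free constraints as for $\U$. By Lemma~\ref{centre}(iii) it also has the same centres. So we may assume that $A=X$ and $\U=\U_A$.

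If $r$ is a centre, then we can take $r_B=r$ for every block $B$, and all constraints have root $r$. This is the case treated in \cite{CT13}, and we recall the short argument from \cite{BELL}. Each class $\psi_r-H_j$ is effective, by (\ref{standard}), and all of the classes $H_j$ and $\psi_r$ are base-point-free. Replacing the factors one at a time gives $0<\deg(\U) \leq \int\psi_r^{n-3}=1$.

Conversely, suppose that $\deg(\U)=1$. We distinguish two cases:
\begin{itemize}
\item[] {\bf Case A:} There is a free constraint.
\item[] {\bf Case B:} Every constraint is a copy of $(B,r_B)$ for some block $B$.
\end{itemize}

In Case A, let $j$ be free and let $i \in J-j$. No proper subset of $X$ that contains $S_j$ is tight. So the system remains of Hall-type when the constraint $i$ is replaced by a second copy of the constraint $j$. By Lemma~\ref{bell}(i), $H_j \cdot C_i>0$. Proposition~\ref{key}(i) now shows that either $r_i=r_j$, or $S_i \cup \{r_j\}$ lies in a tight proper subset of $X$. Since $i$ was arbitrary, $r_j$ is a centre.

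In Case B we must show that the blocks have a common point. Assume that they do not. We say that a block belongs to a side of a split if its constraints do, and we write $C_B$, $w_B$, $d_B$, $\lambda_B$ for $C_i$, $w_i$, $d_i$, $\lambda_i$, where $i$ is any element of $J(B)$. For a side $P$, a {\em $P$-block} is a block having at least three points in $P$. Let $N(P)$ be the set of points outside $P$ that lie in some $P$-block.

We claim that the following hold for every block $B$ and every split $\sigma$ with $w_B(\sigma)>0$.
\begin{itemize}
\item[{\bf (i)}] Each block $B' \neq B$ has at most one point outside the side to which it belongs. Some side of $\sigma$ contains at most two points of $B$.
\item[{\bf (ii)}] If $P$ is a side of $\sigma$ with $|P \cap B| \leq 2$, then the $P$-blocks carry exactly $|P|-2$ constraints in total, and $N(P) \subseteq B$.
\item[{\bf (iii)}] Some side of $\sigma$ has size two or is a subset of $B$.
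\end{itemize}

\noindent {\em Proof of Claim (i):} Suppose that $B' \neq B$ belongs to the side $Q$. By Lemma~\ref{support}, the family of $|B'|-3$ copies of $(B')^Q$ is of Hall-type. So $|(B')^Q| \geq |B'|$, which means that $B'$ has at most one point outside $Q$. The second statement is clear if $|B|=4$. If $|B| \geq 5$ and $B$ belongs to $Q$, then the same argument, applied to $|B|-4$ copies, gives $|B^Q| \geq |B|-1$. So $B$ has at most two points outside $Q$.

\bigskip

\noindent {\em Proof of Claim (ii):} Fix $i \in J(B)$. By Lemma~\ref{support}, each constraint of $J-i$ that belongs to $P$ comes from a $P$-block. Conversely, a $P$-block is different from $B$, and so it belongs to $P$ by Claim (i). The count now follows from Lemma~\ref{support}. If $v$ lies in a $P$-block but not in $B$, then $v \neq r_B$, and $X$ is the only tight set containing $B \cup \{v\}$. Hence $v \in P$ by Proposition~\ref{key}(ii). This shows that $N(P) \subseteq B$.

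\bigskip

\noindent {\em Proof of Claim (iii):} Write $\sigma=P|Q$ with $|P \cap B| \leq 2$. We may assume that $|P| \geq 3$.

First suppose that $|P \cap B|=2$. The set $P \cup B$ has $|P|+|B|-2$ points, and by Claim (ii) it contains at least $(|P|-2)+(|B|-3)$ constraints. So it is tight. As it properly contains $B$, it equals $X$, and therefore $Q \subseteq B$, as required.

Now suppose that $|P \cap B| \leq 1$; we will derive a contradiction. In this case $B$ belongs to $Q$, and every block $B'$ that belongs to $Q$ has $|B' \cap P| \leq 1$ and $|(B')^Q|=|B'|$. Exactly $|Q|-1$ constraints $k \in J$ belong to $Q$. Their sets $S_k^Q$ lie in a set of size $|Q|+1$, so they do not form a family of Hall-type. However, they do so once a copy of $B^Q$ is removed. The subfamilies of Hall-type are the independent sets of a matroid, namely the one induced by the increasing submodular function $I \mapsto |\bigcup_{k \in I}S_k^Q|-3$ (see \cite[Section 11.1]{Oxl11}). So our family contains a unique circuit $\Gamma$, and removing any one member of $\Gamma$ leaves a family of Hall-type. By Lemma~\ref{support}, $w_k(\sigma)>0$ for every $k \in \Gamma$.

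Let $\B$ be the set of blocks that have a constraint in $\Gamma$. Applying Claim (ii) to each of them gives
\begin{equation}
\label{common}
N(P) \subseteq B' \quad \mbox{ for all } B' \in \B.
\end{equation}
Put $Y=\bigcup_{B' \in \B}(B')^Q$ and $t=\sum_{B' \in \B}(|B'|-3)$. Since $\Gamma$ is a circuit,
\begin{equation}
\label{small}
|Y| \leq |\Gamma|+2 \leq t+2.
\end{equation}
It follows that $* \in Y$, because $\U$ is of Hall-type. It also follows that $|\B| \geq 2$, because a single block would give $|Y|=t+3$. Hence $|N(P)| \leq 2$, by (\ref{common}) and Lemma~\ref{centre}(ii).

If $|N(P)|=2$, then any two blocks in $\B$ meet exactly in $N(P)$. The sets $(B')^Q-(N(P) \cup \{*\})$, for $B' \in \B$, are then pairwise disjoint and have size at least $|B'|-3$. This gives $|Y| \geq t+3$, contrary to (\ref{small}). So $|N(P)| \leq 1$.

The set $P \cup N(P)$ contains the $|P|-2 \geq 1$ constraints of the $P$-blocks, so it has at least $|P|+1$ points. Thus $N(P)=\{v\}$ for some $v$, and $P \cup \{v\}$ is tight. It is a proper subset of $X$, so by Lemma~\ref{quotient} it is a block. This block and the blocks in $\B$ carry $|P|-2+t$ constraints between them. They all lie in the set $T=P \cup (Y-\{*\})$, which has at most $|P|+t+1$ points by (\ref{small}). Therefore $T$ is tight and contains no further constraints. As $T$ contains more than one block, $T=X$. So every block is $P \cup \{v\}$ or a member of $\B$, and by (\ref{common}) every block contains $v$. This contradicts our assumption and proves Claim (iii).

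\bigskip

To finish Case B, fix a block $B$. For each split $\sigma$ with $w_B(\sigma)>0$, let $R_\sigma$ be a side as in Claim (iii). A block $B' \neq B$ has at most two points in $R_\sigma$, so it does not belong to $R_\sigma$, by Lemma~\ref{support}. By Claim (i), $|B' \cap R_\sigma| \leq 1$.

For distinct $a,b \in X$, let $s(a)$ be the total weight of the splits with $a \in R_\sigma$, and let $u(a,b)$ be the total weight of those with $a,b \in R_\sigma$. Then $d_B(a,b)=s(a)+s(b)-2u(a,b)$. Comparing this with (\ref{star}), we find that
$$u(a,b)=\alpha(a)+\alpha(b), \quad \mbox{ where } \alpha=\tfrac12(s-\lambda_B).$$
If $a,b,c$ are distinct points of a block $B' \neq B$, then $u$ vanishes on all three pairs of this triple, and so $\alpha(a)=0$. Hence $\alpha$ vanishes on the union $W$ of the blocks other than $B$, and $u$ vanishes on every pair in $W$. In other words, each $R_\sigma$ contains at most one point of $W$. By the second identity in (\ref{standard}),
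\begin{equation}
\label{zero}
\psi_Z \cdot C_B=0 \quad \mbox{ for every $4$-element set } Z \subseteq W.
\end{equation}

The set $W$ contains $X-B$, by Lemma~\ref{patch}(i), and it contains the $n-|B|$ constraints outside $J(B)$. So $|W \cap B| \geq 3$. If equality held, then $W$ would be a tight proper subset of $X$, and $X=W \cup B$ would be composite. We can therefore choose a $4$-element set $Z \subseteq W \cap B$. The set $Z$ and $|B|-4$ copies of $B$ form a family of Hall-type. By Lemma~\ref{bell}(i), applied on $\Mb_B$, the class $\psi_Z\,\psi_{B,r_B}^{|B|-4}$ is a positive multiple of $f_B^*[{\rm pt}]$. Hence $\psi_Z \cdot C_B$ is a positive multiple of $\deg(\U)=1$. This contradicts (\ref{zero}). So the blocks have a common point, and this point is a centre.
\epf

\section{Patchworks and a product formula}

It remains to assemble the prime tight sets. This is done in our third main theorem.

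\begin{theorem}
\label{product}
Suppose that $\U$ is a system of Hall-type. Then
$$\deg(\U)=\prod_{A}q(A),$$
where $A$ ranges over the prime tight sets. Each factor is a positive integer, and it equals one if and only if $A$ has a centre. In particular, if exactly $\nu$ tight sets have no centre, then $\deg(\U) \geq 2^\nu$, and $\deg(\U)=1$ when $\nu=0$.
\end{theorem}

\pf
By Lemma~\ref{centre}(i), Lemma~\ref{quotient} and Theorem~\ref{prime}, only the product formula needs proof. We use induction on $|X|$, noting that whether $A$ is prime, and the value of $q(A)$, depend only on $\U|_A$. If $X$ is prime (as it is when $|X|=4$), then every other tight set lies in exactly one block, and the formula follows from (\ref{primefactor}).

Suppose that $X=A_1 \cup A_2$, where $A_1$ and $A_2$ are tight proper subsets and $A_0=A_1 \cap A_2$ has size at least three. Put $\delta_k=\deg(\U|_{A_k})$ for $k=0,1,2$, with $\delta_0=1$ if $|A_0|=3$. By induction, it suffices to show that every prime tight set lies in $A_1$ or $A_2$, and that $\deg(\U)=\delta_1\delta_2/\delta_0$.

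Let $A$ be a tight set that lies in neither $A_1$ nor $A_2$. By Lemma~\ref{patch}, we have $J(A)=J(A \cap A_1) \cup J(A \cap A_2)$, and both sets on the right are non-empty. So $A \cap A_1$ and $A \cap A_2$ have size at least four, and they are tight proper subsets of $A$. Moreover,
$$|A|-3 \leq (|A \cap A_1|-3)+(|A \cap A_2|-3)=|A|+|A \cap A_0|-6.$$
Thus $|A \cap A_0| \geq 3$, and $A$ is composite.

Now fix a $3$-element set $F \subseteq A_0$, and for $Y \subseteq X$ put $h(Y)=\prod_{x \in Y-F}\psi_{F \cup \{x\}}$. If $Y \supseteq F$, then the cross-ratios on the sets $F \cup \{x\}$ are birational coordinates on $\Mb_Y$, so $h(Y)=f_Y^*[{\rm pt}]$. For $k=1,2$, let $\Pi_k$ be the product of the $H_j$ with $j \in J(A_k)-J(A_0)$. By (\ref{replace}), $\delta_0h(A_0)\Pi_k=\delta_kh(A_k)$. Since $J=J(A_1) \cup J(A_2)$ and $J(A_1) \cap J(A_2)=J(A_0)$, we obtain
$$\prod_{j \in J}H_j=\delta_0h(A_0)\Pi_1\Pi_2=\delta_1h(A_1-A_0)h(A_0)\Pi_2=\frac{\delta_1\delta_2}{\delta_0}\,h(X),$$
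as required.
\epf

Theorem~\ref{main} follows from Theorem~\ref{product} and Lemma~\ref{bell}(i). The bound $2^\nu$ is attained for every $\nu \geq 1$: take $\nu$ copies of the system $1234$, $1256$, $3456$ and identify them along the points $1$, $3$ and $5$.

\subsection{Some consequences}

Combining Theorem~\ref{main} with Proposition~\ref{algorithm} gives the following.

\begin{corollary}
There is a polynomial-time algorithm that decides whether a given Kapranov degree is zero, one, or greater than one.
\end{corollary}

For products of forgetful maps with no intermediate tight sets, the criterion takes a particularly simple form.

\begin{corollary}
\label{forget}
Suppose that $k \geq 3$ and that $B_1,\dots,B_k$ are sets of size at least four, with union $X$ and with $\sum_{l}(|B_l|-3)=n-3$. Suppose also that
$$\Big|\bigcup_{l \in I}B_l\Big|>3+\sum_{l \in I}(|B_l|-3) \quad \mbox{ whenever } 1<|I|<k.$$
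Then the map $\Mb_X \to \prod_l\Mb_{B_l}$ is birational if and only if $B_1 \cap \dots \cap B_k \neq \emptyset$.
\end{corollary}

\pf
The degree of the map is the degree of the system that has $|B_l|-3$ copies of a constraint on $B_l$ for each $l$. This system is of Hall-type, and by Lemma~\ref{patch}(i) its tight sets are $X$ and the sets $B_l$. Any two of the $B_l$ share at most two points, so $X$ is prime and they are its blocks. Now apply Theorem~\ref{prime} and Lemma~\ref{centre}(iii).
\epf

When all of the sets $B_l$ have size four, this leads back to triplet covers. If the map in Corollary~\ref{forget} is birational, then deleting a common point $r$ leaves $|X-r|-2$ triples, any $p \geq 1$ of which cover at least $p+2$ points. By \cite[Theorem 1.1]{DS09}, there is a binary tree with leaf set $X-r$ in which each interior vertex is the median of exactly one of these triples. The pairs contained in the triples therefore form a triplet cover of that tree in the sense of \cite{GHMS}. The triples also form an irreducible hypertree in the sense of \cite{CT13}. So, under the hypotheses of the corollary, the birational maps constructed by Castravet and Tevelev are the only ones.

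\bigskip

\noindent {\bf Remark}

\begin{itemize}
\item[]
Theorem~\ref{main} also shows that a system of degree one, with general coefficients, can always be solved by linear algebra, working upwards through the tight sets. For a composite set, the solutions on its two parts are glued along three common points. For a prime set, we place a centre at infinity. The free constraints are then linear equations. Since every block contains the centre, the condition that a block agrees with its known solution up to an affine map is linear as well.
\end{itemize}

\end{document}
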